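\documentclass[reqno,10pt]{amsart}
\usepackage[top=3.5cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hg}{\widehat{g}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A Short Proof of a Lower Bound on the Energy of Dilute Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a three dimensional Bose gas of density $\rho$ with a repulsive, radial, finite range interaction of scattering length $a$. We give a short, self-contained proof that its ground state energy per particle in the thermodynamic limit is at least
$$4\pi a\rho\,[\,1-O(\rho^{1/2}|\log\rho|)\,]$$
as $\rho\to0$. This contains the theorem of Lee and Yin, in which the error is $O(\rho^{1/3}|\log\rho|^3)$. The proof uses Neumann cells of a single size, a cosine expansion in the position of one particle, and two completed squares.
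\end{abstract}

\maketitle

\section{Introduction}

At low density $\rho$, the ground state energy per particle of a repulsive Bose gas is asymptotic to $4\pi a\rho$, where $a$ is the scattering length. Dyson \cite{D} proved the upper bound, and Lieb and Yngvason \cite{LY} proved the lower bound with relative error $O(\rho^{1/17})$. Lee and Yin \cite{LeY} reduced this error to $O(\rho^{1/3}|\log\rho|^3)$ by applying Temple's inequality on a growing sequence of boxes. Our purpose is to give a simple proof of their theorem.

Sharper results have been obtained since then. The expansion
\begin{equation}\label{LHY}
4\pi a\rho\Big[1+\frac{128}{15\sqrt\pi}(\rho a^3)^{1/2}+\cdots\Big]
\end{equation}
of Lee, Huang and Yang \cite{LHY} was established as an upper bound by Yau and Yin \cite{YY}, and as a lower bound by Fournais and Solovej \cite{FS1,FS2}. The simplest proof known to us that yields the Lee--Yin theorem in full is that of Brietzke, Fournais and Solovej \cite{BFS}, whose error is $O(\rho^{1/2})$. It combines a sliding localization of the kinetic energy, a decomposition of the localized interaction by the number of excited particles, and Bogoliubov's method in Fock space.

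Neumann cells make the localization immediate, but the walls must then be dealt with. Boccato and Seiringer \cite{BS} obtained the error $O(\rho^{1/2}|\log\rho|)$ for weak potentials, using a generalized Bogoliubov transformation built from the six dimensional two body problem. The works \cite{HHNST,FJGMOT} reach \eqref{LHY} for non-increasing potentials by reflecting the interaction in the walls. For such potentials Chong, Liang and Nam \cite{CLN} gave a quick argument in a Neumann cell. Its error corresponds to $O(\rho^{1/4})$, which is too large for the Lee--Yin theorem, and they suggested that a more careful completion of the square should give the error of \cite{BS}.

The work closest to ours is the argument of Nam, Napi\'orkowski, Ricaud and Triay \cite[Section 1]{NNRT} for the Gross--Pitaevskii regime on a torus, which builds on \cite{BFS} and also underlies \cite{CLN}. We take from it the square that bounds the potential from below, the use of the spectral gap to absorb the depletion, and the comparison of a momentum sum with an integral. We change that argument in two ways.
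\begin{itemize}
\item We estimate the energy of one particle, as Dyson did, and expand only in its position. The kinetic energy is then handled by a second elementary square, related to the squares in \cite{B,BBCO}. Neither second quantization nor Bogoliubov's method is needed.
\item We handle the walls by inserting in the first square a sharp cutoff on the position of the \emph{other} particle. This cutoff is never differentiated, and it makes the cosine expansion exact. Thus the interaction is not reflected, and it need not be small or monotone.
\end{itemize}
The cell method comes from \cite{LY}, and boundary layers are also discarded in \cite{LY,LeY}. We use no Dyson lemma, no Temple inequality, and no earlier bound on the many body energy. The resulting estimate, Theorem \ref{main}, is stronger than that of \cite{LeY} and weaker by a logarithm than that of \cite{BFS}. Our contribution is the proof.

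Section 2 contains the theorem, the key lemmas, and the deduction of the theorem from them. The many body lemmas are proved in Section 3, and the estimates on the scattering solution in Section 4.

\section{Main result and key lemmas}

\subsection{The system and main result}

Let $V\ge0$ be a smooth, spherically symmetric function on $\R^3$ that vanishes for $|x|>R_0$. Its scattering solution $\varphi$ and scattering length $a$ are given by
\begin{equation}
\Big(-\Delta+\frac12V\Big)\varphi=0,\qquad \lim_{|x|\to\infty}\varphi(x)=1,\qquad a=\lim_{|x|\to\infty}|x|\,(1-\varphi(x)).
\end{equation}
The function $\varphi$ is smooth, radial and non-negative \cite[Appendix C]{LSSY}. We assume $a>0$, since the bound \eqref{LeeYin} below is trivial when $a=0$.

\begin{defn}[Ground state energies]
For a torus or a cube $\Omega$ and for $\Psi\in H^1(\Omega^n)$, let
\begin{equation}
\E(\Psi):=\int_{\Omega^n}\Big(\sum_{j=1}^n|\nabla_j\Psi|^2+\sum_{i<j}V(x_i-x_j)|\Psi|^2\Big),
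\end{equation}
where $V$ is periodized in the case of a torus. Let $E(n,\Omega)$ be the infimum of $\E(\Psi)$ over $\|\Psi\|=1$, and let $E(0,\Omega):=0$. For a cube, this is the energy with Neumann boundary conditions.
\end{defn}

The infimum is unchanged if $\Psi$ is required to be symmetric. Indeed, replacing $\Psi$ by the square root of the average of $|\Psi|^2$ over permutations preserves the norm and the potential energy, and does not increase the kinetic energy.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $V$ be as above, let $\Lambda$ be the torus of side length $L$, and let $0<\rho a^3\le1/2$. Then
\begin{equation}\label{mainbound}
\liminf_{\substack{N,L\to\infty\\ N/L^3=\rho}}\frac{E(N,\Lambda)}{N}\ \ge\ 4\pi a\rho\,\Big[1-C\sqrt{\rho a}\,\big(R_0+a|\log(\rho a^3)|\big)\Big].
\end{equation}
In particular, there is $C_0>0$ such that, for all sufficiently small $\rho$,
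\begin{equation}\label{LeeYin}
\liminf_{\substack{N,L\to\infty\\ N/L^3=\rho}}\frac{E(N,\Lambda)}{N}\ \ge\ 4\pi a\rho\,\big(1-C_0\,\rho^{1/3}|\log\rho|^3\big).
\end{equation}
\end{thm}

Inequality \eqref{LeeYin} is the main theorem of \cite{LeY}. From now on, $C$ stands for absolute constants, which in particular do not depend on $V$.

\subsection{Notations}\label{notations}

Put $g:=\frac12V\varphi\ge0$ and $\hg(k):=\int g(x)e^{-ik\cdot x}dx$. Integrals with no stated domain are over $\R^3$. The function $\hg$ is real and radial, and by Lemma \ref{scattering} below,
\begin{equation}\label{mass}
|\hg(k)|\le\hg(0)=\int g=4\pi a.
\end{equation}

Most of the work takes place in the unit cube $B=[0,1]^3$. For $p\in\pi\{0,1,2,\dots\}^3$, let $e_p$ be the function $\prod_{\nu=1}^3\cos(p^\nu x^\nu)$, normalized in $L^2(B)$. These functions form an orthonormal eigenbasis of the Neumann Laplacian, with eigenvalues $p^2$. Let $P$ be the projection onto $e_0=1$, and let $Q=1-P$. Let $\chi$ be the indicator function of $\{y\in B:\operatorname{dist}(y,\partial B)>R_0\}$, so that
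\begin{equation}\label{delta}
\delta:=\int_B(1-\chi)\le6R_0 .
\end{equation}
We write $P_j,Q_j,\chi_j$ for these operators acting on the variable $x_j$.

In Lemmas \ref{squares} and \ref{partners}, we fix integers $1\le m\le n-1$ and a normalized symmetric function $\Psi\in H^1(B^n)$. We expand $\Psi$ in its first variable,
\begin{equation}
\Psi=\sum_pe_p(x_1)\Psi_p(x_2,\dots,x_n),\qquad q:=\|Q_1\Psi\|^2=\sum_{p\ne0}\|\Psi_p\|^2,
\end{equation}
so that $q$ is the fraction of particles outside the constant state. Finally, we define
\begin{equation}
\Theta_p:=\sum_{j=2}^{m+1}(\chi e_p)(x_j)\,P_j\Psi_0\ \in L^2(B^{n-1}).
\end{equation}

\subsection{Strategy of the proof}

The proof has four steps.

\begin{enumerate}
\item We keep the kinetic energy of the first particle and its interaction with $m$ other particles. Completing one square in the potential energy and one in the kinetic energy gives the following bound.

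\begin{lem}\label{squares}
With the notations above,
\begin{equation}
\frac{\E(\Psi)}{n}\ge q+8\pi a\re\langle\Psi_0,\Theta_0\rangle-m\int g\varphi-\sum_{p\ne0}\frac{\hg(p)^2}{p^2-1}\|\Theta_p\|^2 .
\end{equation}
\end{lem}

\item If $\Psi$ and $\chi$ were both identically $1$, then $\langle\Psi_0,\Theta_0\rangle$ and all $\|\Theta_p\|^2$ with $p\neq0$ would equal $m$. In general, the loss is controlled by $q+\delta$.

\begin{lem}\label{partners}
We have $\re\langle\Psi_0,\Theta_0\rangle\ge m\,(1-3(q+\delta))$. Moreover, there are numbers $d_p\ge0$ such that
\begin{equation}
\|\Theta_p\|^2\le m+m^2d_p,\qquad\sum_{p\ne0}d_p\le2(q+\delta).
\end{equation}
\end{lem}

\item We compare the remaining sum over $p$ with an integral, which the scattering equation evaluates.

\begin{lem}\label{riemann}
If $a\le1/2$, then
\begin{equation}
\sum_{p\ne0}\frac{\hg(p)^2}{p^2-1}\le\int g\,(1-\varphi)+Ca^2|\log a| .
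\end{equation}
\end{lem}

\item When $am$ is small, the term $q$ in Lemma \ref{squares} absorbs all errors proportional to $q$. Rescaling then gives a bound in a cube of any size.

\begin{lem}\label{cell}
Let $B_\ell$ be a cube of side length $\ell$, and let $0\le m\le n-1$ be integers with $28\pi am\le\ell$. Then
\begin{equation}
E(n,B_\ell)\ge\frac{4\pi a}{\ell^3}\,nm\,(1-\epsilon(\ell)),\qquad
\epsilon(\ell):=C\,\frac{R_0+a|\log(a/\ell)|}{\ell}.
\end{equation}
\end{lem}

There is no upper restriction on $n$, so crowded cells need no separate argument.
\end{enumerate}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
\ell_*:=(56\pi a\rho)^{-1/2},\qquad M:=\lceil L/\ell_*\rceil,\qquad \ell:=L/M\le\ell_*,\qquad t:=\rho\ell^3 .
\]
Divide $\Lambda$ into $M^3=N/t$ cubes of side length $\ell$. Split the integral defining $\E$ according to the cell in which each particle lies, and drop the non-negative interactions between different cells. This gives
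\begin{equation}\label{bracketing}
E(N,\Lambda)\ge\min\Big\{\sum_{c=1}^{M^3}E(n_c,B_\ell)\ :\ \sum_cn_c=N\Big\}.
\end{equation}

For $n\ge1$, choose $m=\min\{n-1,\lfloor2t\rfloor\}$. Lemma \ref{cell} applies, because $28\pi am\le56\pi a\rho\ell^3\le\ell$. We also have
\[
nm\ge(2t-1)n-t^2 .
\]
If $m=n-1$, this is the inequality $(n-t)^2\ge0$. Otherwise it follows from $m\ge2t-1$. Since the energy is non-negative, we obtain
\[
E(n,B_\ell)\ge\frac{4\pi a}{\ell^3}\,(1-\epsilon(\ell))_+\,\big[(2t-1)n-t^2\big],
\]
and this also holds for $n=0$. Summed over the cells, the brackets give $(2t-1)N-tN=(t-1)N$. Hence \eqref{bracketing} yields
\begin{equation}
\frac{E(N,\Lambda)}{N}\ge4\pi a\rho\,(1-\epsilon(\ell))_+\Big(1-\frac1t\Big)\ge4\pi a\rho\,\Big(1-\epsilon(\ell)-\frac1{\rho\ell^3}\Big).
\end{equation}
As $L\to\infty$ we have $\ell\to\ell_*$. Since $1/\ell_*=\sqrt{56\pi\rho a}$ and $1/(\rho\ell_*^3)=(56\pi)^{3/2}\sqrt{\rho a^3}$, this proves \eqref{mainbound}. For fixed $V$, the relative error in \eqref{mainbound} is $O(\rho^{1/2}|\log\rho|)$, and \eqref{LeeYin} follows.
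\end{proof}

\section{Lower bound estimates in a cell}

\subsection{Completing two squares}

\begin{proof}[Proof of Lemma \ref{squares}]
Since $\Psi$ is symmetric and $V\ge0$,
\begin{equation}\label{tagged}
\frac{\E(\Psi)}{n}\ge\|\nabla_1\Psi\|^2+\sum_{j=2}^{m+1}\int_{B^n}\frac12V(x_1-x_j)|\Psi|^2 .
\end{equation}
The first square is
\[
\frac12V(x_1-x_j)\,\big|\Psi-\varphi(x_1-x_j)\chi(x_j)P_j\Psi_0\big|^2\ge0 .
\]
Expanding it and using $\chi^2\le1$, we get the pointwise bound
\begin{equation}\label{first}
\frac12V(x_1-x_j)|\Psi|^2\ge2g(x_1-x_j)\chi(x_j)\re\big(\overline\Psi\,P_j\Psi_0\big)-(g\varphi)(x_1-x_j)\,|P_j\Psi_0|^2 .
\end{equation}
The function $P_j\Psi_0$ does not depend on $x_1$ and has norm at most $1$. Therefore the subtracted term has integral at most $\int g\varphi$.

If $\chi(y)=1$, then $g(\cdot-y)$ is supported in $B$. Moreover, $e_p$ is a linear combination of plane waves $e^{ik\cdot x}$ with $|k|=|p|$, and $\hg$ is radial. Hence, for every $y\in B$,
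\begin{equation}\label{cosine}
\chi(y)\int_Bg(x-y)e_p(x)\,dx=\chi(y)\int g(z)e_p(y+z)\,dz=\hg(p)\,(\chi e_p)(y).
\end{equation}
(A version of this identity for reflected kernels is used in \cite{HHNST,FJGMOT}.) Parseval's identity in $x_1$ now gives
\[
\sum_{j=2}^{m+1}\int_{B^n}g(x_1-x_j)\chi(x_j)\,\overline\Psi\,P_j\Psi_0=\sum_p\hg(p)\langle\Psi_p,\Theta_p\rangle,
\qquad \|\nabla_1\Psi\|^2=\sum_pp^2\|\Psi_p\|^2 .
\]
Together with \eqref{tagged} and \eqref{first}, this shows that
\begin{equation}\label{modes}
\frac{\E(\Psi)}{n}\ge\sum_p\Big(p^2\|\Psi_p\|^2+2\hg(p)\re\langle\Psi_p,\Theta_p\rangle\Big)-m\int g\varphi .
\end{equation}

The term $p=0$ equals $8\pi a\re\langle\Psi_0,\Theta_0\rangle$. For $p\ne0$ we have $p^2\ge\pi^2>1$, and the second square, $\|(p^2-1)\Psi_p+\hg(p)\Theta_p\|^2\ge0$, gives
\[
p^2\|\Psi_p\|^2+2\hg(p)\re\langle\Psi_p,\Theta_p\rangle\ge\|\Psi_p\|^2-\frac{\hg(p)^2}{p^2-1}\|\Theta_p\|^2 .
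\]
Inserting this in \eqref{modes} proves the lemma.
\end{proof}

\subsection{Sums over the other particles}

\begin{proof}[Proof of Lemma \ref{partners}]
The function $\Psi_0$ is symmetric, with $\|\Psi_0\|^2=1-q$ and $\|Q_2\Psi_0\|^2=\|P_1Q_2\Psi\|^2\le q$. Thus $\|P_2\Psi_0\|^2\ge1-2q$. As operators on $L^2(B)$,
\begin{equation}\label{cutoff}
P\chi P=(1-\delta)P,\qquad\|Q\chi P\|=\|Q(1-\chi)P\|\le\sqrt\delta .
\end{equation}
The first claim follows from
\begin{align*}
\frac1m\re\langle\Psi_0,\Theta_0\rangle&=(1-\delta)\|P_2\Psi_0\|^2+\re\langle Q_2\Psi_0,Q_2\chi_2P_2\Psi_0\rangle\\
&\ge(1-\delta)(1-2q)-\sqrt{q\delta}\ \ge\ 1-3(q+\delta).
\end{align*}

For the second claim, write $u_j=(\chi e_p)(x_j)$ and set $d_p:=\|P_2u_2\Psi_0\|^2$. We expand
\[
\|\Theta_p\|^2=\sum_{i,j=2}^{m+1}\langle u_iP_i\Psi_0,u_jP_j\Psi_0\rangle .
\]
Each diagonal term equals $\|\chi e_p\|^2\|P_j\Psi_0\|^2\le1$. For $i\ne j$, the operators $P_iu_i$ and $u_jP_j$ act on different variables and commute. Hence, by the Cauchy--Schwarz inequality and symmetry,
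\[
|\langle u_iP_i\Psi_0,u_jP_j\Psi_0\rangle|=|\langle P_ju_j\Psi_0,P_iu_i\Psi_0\rangle|\le d_p .
\]
This proves $\|\Theta_p\|^2\le m+m^2d_p$. Finally, $P_2u_2\Psi_0$ is the coefficient of $e_p(x_2)$ in the expansion of $\chi_2\Psi_0$. By Parseval's identity and \eqref{cutoff},
\[
\sum_{p\ne0}d_p=\|Q_2\chi_2\Psi_0\|^2\le2\|Q_2\chi_2Q_2\Psi_0\|^2+2\|Q_2\chi_2P_2\Psi_0\|^2\le2(q+\delta).\qedhere
\]
\end{proof}

\subsection{Energy of a cubic cell}

\begin{proof}[Proof of Lemma \ref{cell}]
The case $m=0$ is trivial, so let $m\ge1$. The number $\ell^2E(n,B_\ell)$ is the energy in the unit cube for the potential $\ell^2V(\ell\,\cdot)$, which has scattering length $a/\ell$ and range $R_0/\ell$. Since our constants do not depend on $V$, we may assume $\ell=1$. The hypothesis then reads $b:=4\pi am\le1/7$, and in particular $a\le1/2$.

Let $\Psi\in H^1(B^n)$ be normalized and symmetric. By \eqref{mass}, we have $m^2\hg(p)^2/(p^2-1)\le b^2\le b/2$ for $p\ne0$. Lemmas \ref{partners} and \ref{riemann} therefore give
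\[
\sum_{p\ne0}\frac{\hg(p)^2}{p^2-1}\|\Theta_p\|^2\le m\int g\,(1-\varphi)+Cba|\log a|+b(q+\delta).
\]
We insert this and the first claim of Lemma \ref{partners} in Lemma \ref{squares}. Since $m\int g\varphi+m\int g(1-\varphi)=b$, the result is
\begin{align*}
\frac{\E(\Psi)}{n}&\ge q+2b\big(1-3(q+\delta)\big)-b-Cba|\log a|-b(q+\delta)\\
&=b\,\big(1-7\delta-Ca|\log a|\big)+(1-7b)\,q .
\end{align*}
The last term is non-negative, and $\delta\le6R_0$ by \eqref{delta}. Taking the infimum over $\Psi$ proves the lemma.
\end{proof}

\section{Properties of the two body problem}

\begin{lem}\label{scattering}
The function $g=\frac12V\varphi$ satisfies
\begin{equation}
\int g=4\pi a,\qquad\int\frac{g(x)}{|x|}\,dx\le4\pi,\qquad\frac1{(2\pi)^3}\int\frac{\hg(k)^2}{k^2}\,dk=\int g\,(1-\varphi).
\end{equation}
\end{lem}

\begin{proof}
Since $-\Delta(1-\varphi)=g$ and $1-\varphi$ vanishes at infinity,
\[
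1-\varphi(x)=\int\frac{g(y)}{4\pi|x-y|}\,dy .
\]
Multiplying by $|x|$ and letting $|x|\to\infty$ gives the first claim. Setting $x=0$ gives the second, because $\varphi(0)\ge0$. Integrating against $g$ and using Plancherel's theorem gives the third.
\end{proof}

\begin{proof}[Proof of Lemma \ref{riemann}]
Since $g$ is radial, $\hg(k)=\gamma(|k|)$, where
\[
\gamma(r)=\int g(x)\,\frac{\sin(r|x|)}{r|x|}\,dx,\qquad r\gamma'(r)=\int g(x)\cos(r|x|)\,dx-\gamma(r).
\]
Lemma \ref{scattering} and $g\ge0$ imply $|\gamma(r)|\le4\pi\min\{a,1/r\}$ and $|r\gamma'(r)|\le8\pi a$. Thus $F(r):=\gamma(r)^2/r^2$ satisfies
\[
\frac{F(r)}{r}+|F'(r)|\le Cw(r),\qquad w(r):=\frac{a\min\{a,1/r\}}{r^3}.
\]

Let $p\ne0$ and $k\in p+[0,\pi)^3$. Then $|p|\le|k|\le|p|+\sqrt3\,\pi$ and $p^2-1\ge|p|$. Since $w$ is decreasing, the mean value theorem gives
\[
\frac{\hg(p)^2}{p^2-1}=F(|p|)+\frac{F(|p|)}{p^2-1}\le F(|k|)+Cw(|p|).
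\]
The cubes $p+[0,\pi)^3$ are disjoint, have volume $\pi^3$, and lie in one octant. Averaging over $k$ and summing over $p$, we find
\[
\sum_{p\ne0}\frac{\hg(p)^2}{p^2-1}\le\frac1{8\pi^3}\int F(|k|)\,dk+C\sum_{p\ne0}w(|p|).
\]
The first term on the right equals $\int g(1-\varphi)$ by Lemma \ref{scattering}. For the second, the shell $2^s\le|p|<2^{s+1}$ contains at most $C2^{3s}$ lattice points, so
\[
\sum_{p\ne0}w(|p|)\le Ca\sum_{s=0}^\infty\min\{a,2^{-s}\}\le Ca^2|\log a| .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} C. Boccato and R. Seiringer, \emph{The Bose gas in a box with Neumann boundary conditions}, Ann. Henri Poincar\'e \textbf{24} (2023); arXiv:2205.15284.

\bibitem{BBCO} C. Brennecke, M. Brooks, C. Caraci and J. Oldenburg, \emph{A short proof of Bose--Einstein condensation in the Gross--Pitaevskii regime and beyond}, Ann. Henri Poincar\'e (2025); arXiv:2401.00784.

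\bibitem{BFS} B. Brietzke, S. Fournais and J. P. Solovej, \emph{A simple 2nd order lower bound to the energy of dilute Bose gases}, Comm. Math. Phys. \textbf{376} (2020); arXiv:1901.00539.

\bibitem{B} M. Brooks, \emph{Diagonalizing Bose gases in the Gross--Pitaevskii regime and beyond}, arXiv:2310.11347.

\bibitem{CLN} J. J. Chong, H. Liang and P. T. Nam, \emph{Kinetic localization via Poincar\'e-type inequalities and applications to the condensation of Bose gases}, arXiv:2510.20493.

\bibitem{D} F. J. Dyson, \emph{Ground-state energy of a hard-sphere gas}, Phys. Rev. \textbf{106} (1957), 20--26.

\bibitem{FJGMOT} S. Fournais, L. Junge, T. Girardot, L. Morin, M. Olivieri and A. Triay, \emph{The free energy of dilute Bose gases at low temperatures interacting via strong potentials}, arXiv:2408.14222.

\bibitem{FS1} S. Fournais and J. P. Solovej, \emph{The energy of dilute Bose gases}, Ann. of Math. \textbf{192} (2020), 893--976.

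\bibitem{FS2} S. Fournais and J. P. Solovej, \emph{The energy of dilute Bose gases II: the general case}, Invent. Math. \textbf{232} (2023), 863--994.

\bibitem{HHNST} F. Haberberger, C. Hainzl, P. T. Nam, R. Seiringer and A. Triay, \emph{The free energy of dilute Bose gases at low temperatures}, arXiv:2304.02405.

\bibitem{LeY} J. O. Lee and J. Yin, \emph{A lower bound on the ground state energy of dilute Bose gas}, J. Math. Phys. \textbf{51} (2010); arXiv:0908.0109.

\bibitem{LHY} T. D. Lee, K. Huang and C. N. Yang, \emph{Eigenvalues and eigenfunctions of a Bose system of hard spheres and its low-temperature properties}, Phys. Rev. \textbf{106} (1957), 1135--1145.

\bibitem{LSSY} E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, \emph{The Mathematics of the Bose Gas and its Condensation}, Birkh\"auser, 2005.

\bibitem{LY} E. H. Lieb and J. Yngvason, \emph{Ground state energy of the low density Bose gas}, Phys. Rev. Lett. \textbf{80} (1998), 2504--2507.

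\bibitem{NNRT} P. T. Nam, M. Napi\'orkowski, J. Ricaud and A. Triay, \emph{Optimal rate of condensation for trapped bosons in the Gross--Pitaevskii regime}, Anal. PDE \textbf{15} (2022); arXiv:2001.04364.

\bibitem{YY} H.-T. Yau and J. Yin, \emph{The second order upper bound for the ground energy of a Bose gas}, J. Stat. Phys. \textbf{136} (2009), 453--503.

\end{thebibliography}

\end{document}
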